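# The Ordinal $\mathfrak c^+$ Can Be an Initial Segment of the Rudin–Keisler and Tukey Orderings of P-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For ultrafilters $U,V$ on countable sets, $V\le_{RK}U$ means that $V$ is the image of $U$ under a function, and $V\le_T U$ means that a monotone map sends $U$ onto a base of $V$. A P-point has at most $\mathfrak c$ predecessors in either ordering, so a well-ordered chain of P-points has length at most $\mathfrak c^+$. Kuzeljević and Raghavan asked, for each ordering, whether a chain of this length can be an initial segment. We show that under CH, or under Martin's axiom for $\sigma$-centered posets, one chain answers both questions positively. Moreover, every well-founded distributive $\mathfrak c^+$-like lattice is then a Rudin–Keisler initial segment of the P-points.

---

Call a poset $L$ an *initial segment* of the P-points, under $\le_{RK}$ or $\le_T$, if there is an order embedding $q\mapsto U_q$ into the P-points such that every P-point below some $U_q$ is equivalent to some $U_r$. Ultrafilters on countable sets are taken to be nonprincipal.

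Blass embedded $\omega_1$ into the P-points and asked which ordinals embed (cf. [Bl73]). Raghavan and Shelah embedded all posets of size $\mathfrak c$ under MA($\sigma$-centered) (cf. [RS17]). Kuzeljević and Raghavan embedded $\mathfrak c^+$ under CH (cf. [KR18], also [RV19]).

Less is known about initial segments. For $\le_{RK}$ under CH, Rosen obtained $\omega_1$ (cf. [Ro85], also [La89]), and Blass obtained the tree $(2^{\mathfrak c})^{<\omega_1}$ among all ultrafilters (cf. [Bl81]). For $\le_T$ the known examples include the reversed countable successor ordinals, the finite Boolean algebras and $[\omega]^{<\omega}$ (cf. [DT15], [DMT17]). The survey [KR24] asks whether, under suitable assumptions, $\mathfrak c^+$ is an initial segment of the P-points under $\le_{RK}$, and whether it is one under $\le_T$. The case $L=\mathfrak c^+$ of the following theorem answers both questions. Its hypothesis follows from MA($\sigma$-centered), hence from CH.

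**Theorem.** *Assume $\operatorname{cov}(\mathcal M)=\mathfrak c=2^{<\mathfrak c}$. Let $L$ be a well-founded distributive lattice which is $\mathfrak c^+$-like, that is, $|L|\le\mathfrak c^+$ and each element has at most $\mathfrak c$ predecessors. There are rapid P-points $U_q$ $(q\in L)$ such that:*

*(a) if $r\le q$ then $U_r\le_{RK}U_q$, and if $r\not\le q$ then $U_r\not\le_T U_q$;*

*(b) every ultrafilter $V\le_{RK}U_q$ is isomorphic to $U_r$ for some $r\le q$;*

*(c) if there is no infinite set of pairwise incomparable elements below $q$, then every P-point $V\le_T U_q$ is Tukey equivalent to $U_r$ for some $r\le q$.*

The plan comes from Witzany's work on the Mitchell ordering [Wi93]. He attaches to $q$ the product of mutually generic objects indexed by the points below $q$. These objects are built inside the universe, since the forcing is closed and an ultrapower contains few dense sets. We do this over an ultrapower of the hereditarily finite sets. A literal product would have too many subproducts, so we impose the product structure only on finite sublattices and remove unwanted subproducts by recoding.

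Finite products of this kind, and the counting in Claim 8, occur in [RS17]. Making the lower part generic enough for all later extensions is a strategy used in [KR18] and, for Turing degrees, in [AS86].

*Proof.* Put $\lambda=\mathfrak c$. Then $\lambda^{<\lambda}=\lambda$, so $\lambda$ is regular. The first lemma is a variant of [ER72].

**Lemma 1.** *There is a selective ultrafilter $D$ such that $M=(HF,\in)^\omega/D$ is $\lambda$-saturated.*

*Proof.* Starting from the cofinite filter, build an increasing $\lambda$-chain of filters, each with fewer than $\lambda$ generators. Treat each task below cofinally often, using Martin's axiom for countable posets.

Given $u:\omega\to\omega$, add a fibre of $u$ if some fibre is positive. Otherwise every set in the filter has infinite image. A sufficiently generic set on which $u$ is one-to-one is then positive, and we add it.

Let $\Sigma(z)$ be a set of fewer than $\lambda$ formulas with parameters in $HF^\omega$, closed under conjunction. Write $\sigma_n$ for $\sigma$ with its parameters evaluated at $n$. Suppose all the sets $\{n:HF\models\exists z\,\sigma_n(z)\}$ are in the filter. For a sufficiently generic $g\in HF^\omega$, all the sets $\{n:HF\models\sigma_n(g(n))\}$ are positive, and we add them.

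The union of the chain is as required. ∎

Fix $D$ and $M$; note that $|M|=\lambda$. We identify an element of $M$ with the set of its $M$-elements. By selectivity, for every $b:\omega\to\omega$ there is $I\in D$ with $b(n)<n'$ for all $n<n'$ in $I$. We refer to this as choosing a *sparse* set.

For $X\subseteq\Omega=\omega\times HF$, let $X_n=\{z:(n,z)\in X\}$ be the $n$-th column, and let $X\restriction I=X\cap(I\times HF)$. Call $X$ *thin* if its columns are finite. It then represents an element $[X]$ of $M$.

An *$M$-ultrafilter* is a proper filter $\tau$ of elements of $M$ such that $A\cap B\in\tau$ or $A\setminus B\in\tau$ whenever $A\in\tau$ and $B\in M$. It may be principal. The thin sets $X$ with $[X]\in\tau$ generate an ultrafilter $U(\tau)$ on $\Omega$. Every ultrafilter on $\Omega$ which contains a thin set and projects to $D$ has this form.

If $g\in M$ is a function with domain in $\tau$, then $U(g(\tau))\le_{RK}U(\tau)$. They are isomorphic if $g$ is one-to-one on a member of $\tau$. Call $\tau$ *good* if any countably many of its members include a common member, and for each nonstandard $k$ it has a member of size less than $k$.

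**Lemma 2.** *If $\tau$ is good, then $U(\tau)$ is a rapid P-point. If $U(\tau)$ is a P-point, then:*

*(i) every $V\le_{RK}U(\tau)$ is isomorphic to $U(g(\tau))$ for some $g\in M$;*

*(ii) if $U(\tau')\le_{RK}U(\tau)$, then $\tau'=g(\tau)$ for some $g\in M$.*

*Proof.* Given thin $X^i\in U(\tau)$ $(i<\omega)$, take a thin $X\in U(\tau)$ with $[X]\subseteq[X^i]$ for all $i$. Take $I\in D$ almost included in each $\{n:X_n\subseteq X^i_n\}$. Then $X\restriction I$ is almost included in each $X^i$.

For rapidity, let $\emptyset=P_0\subseteq P_1\subseteq\cdots$ be finite subsets of $\Omega$. Let $k(n)$ be the largest $k\le n$ such that $P_{k^2}$ misses column $n$; then $k(n)\to\infty$. Take $X\in U(\tau)$ with $|X_n|\le k(n)$ and with $k$ strictly increasing on the nonempty columns. If $P_l$ meets column $n$, then $k(n)<\sqrt l$. Hence $|X\cap P_l|\le l$.

(i) Let $V=u(U(\tau))$, where $u:\Omega\to\omega$ is finite-to-one on a thin $X\in U(\tau)$. On a sparse set of columns, the images of the columns of $X$ are pairwise disjoint. Let $g$ be represented by the maps $u(n,\cdot)\restriction X_n$.

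(ii) The reduction is finite-to-one from a thin $X\in U(\tau)$ into a thin set. It links each column, in either direction, with only finitely many others. So for sparse $I$, a point of $X\restriction I$ whose image lies in $\Omega\restriction I$ stays in its column. ∎

**Fact 3** ([DT11, Theorem 20]). *If $U$ is a P-point and $V\le_T U$, then a continuous monotone map between the power sets of their underlying sets sends $U$ onto a base of $V$.*

Write $\tau'\preceq\tau$ if there are a standard $m\ge1$ and a function $h\in M$, defined on some $m$-tuples, such that the images $h[A^m]$ $(A\in\tau)$ are nonempty and each member of $\tau'$ includes one of them. These images then meet all members of $\tau'$, so they form a base of $\tau'$. If $Q\in M$ is a subset of $\operatorname{dom}h$ meeting every $A^m$, then $h\restriction Q$ is also a witness. Applying $h$ column by column shows that $U(\tau')\le_T U(\tau)$.

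**Lemma 4.** *If $\tau$ is good and $V\le_T U(\tau)$ is a P-point, then $V\cong U(\tau')$ for some $\tau'\preceq\tau$.*

*Proof.* Let $U=U(\tau)$, let $V$ be on $\omega$, and take $\Phi$ from Fact 3. Since $V$ is not countably generated, some $B\in V$ includes no member of $V$ of the form $\Phi(s)$ with $s$ finite. Take a thin $X\in U$ with $\Phi(X)\subseteq B$. Then $\Phi(s)\notin V$ for all finite $s\subseteq X$. As $V$ is a P-point, we may intersect the values of $\Phi$ with one member of $V$ and assume that all these $\Phi(s)$ are finite. Also $\Phi(\emptyset)=\emptyset$.

By compactness choose $0=t_{-1}=t_0<t_1<\cdots$ so that $\Phi(X\restriction t_i)\subseteq t_{i+1}$, and so that $\Phi(A)\cap t_i$ depends only on $A\restriction t_{i+1}$ for $A\subseteq X$. If $A\subseteq X$ has no points in the columns $[t_{i-1},t_{i+2})$, then $\Phi(A)$ misses $[t_i,t_{i+1})$.

Put $Y_n=[t_{i-1},t_{i+2})$ for $n\in[t_i,t_{i+1})$. After restricting $X$ to a sparse set $I$, the sets $Y_n$ $(n\in I)$ are disjoint, and for $A\subseteq X$ and $n\in I$,
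$$\Phi(A)\subseteq\bigcup\{Y_{n'}:A_{n'}\ne\emptyset\},\qquad \Phi(A)\cap Y_n=\Phi(A\restriction(n+1))\cap Y_n.\tag{1}$$
Identify $y\in Y_n$ with $(n,y)$. By (1), $V$ projects to $D$, so $V=U(\tau')$ for some $\tau'$.

For finite $s\subseteq X$ and $m\ge1$, let $h_{s,m}\in M$ be represented by the partial maps on $(X_n)^m$ given by
$$(y_1,\dots,y_m)\mapsto\min\bigl(Y_n\cap\Phi(s\cup(\{n\}\times\{y_1,\dots,y_m\}))\bigr).$$
Call $(s,m)$ *live* if $h_{s,m}[C^m]\neq\emptyset$ for every $C\in\tau$.

We claim that for every $A\in U$ with $A\subseteq X$ there is a live $(s,m)$ with $s\subseteq A$. Suppose not. Since $U$ is a P-point, there is $A'\subseteq A$ in $U$ such that each $h_{s,m}$ with $s\subseteq A$ is nowhere defined on $(A'_n)^m$ for all large $n$. Choose $k(n)\to\infty$ so slowly that this holds at $n$ whenever $s\subseteq A\restriction k(n)$ and $m\le k(n)$. Shrink $A'$ within $U$ so that $|A'_n|\le k(n)$, and so that $n<k(n')$ for nonempty columns $n<n'$. Now (1) gives $\Phi(A')=\emptyset$, a contradiction.

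Suppose no live $h_{s,m}$ witnesses $\tau'\preceq\tau$. For each live pair choose $B_{s,m}\in\tau'$ including no $h_{s,m}[C^m]$ with $C\in\tau$. Since $V$ is a P-point, there is a thin $B'\in V$ with $[B']\subseteq B_{s,m}$ for all these pairs. Take $A\subseteq X$ in $U$ with $\Phi(A)\subseteq B'$, and a live $(s,m)$ with $s\subseteq A$. By monotonicity $h_{s,m}$ maps $[A]^m$ into $[B']$, a contradiction. ∎

We now define the products. A *frame* is a finite sublattice of $L$ containing the least element $0$. By distributivity every finite subset of $L$ lies in a frame. Let $J^F$ be the set of nonzero join-irreducible elements of a frame $F$, and let $J^F_q=\{j\in J^F:j\le q\}$. For $q,r\in F$,
$$q=\bigvee J^F_q,\qquad J^F_{q\vee r}=J^F_q\cup J^F_r,\qquad J^F_{q\wedge r}=J^F_q\cap J^F_r.$$

An *$F$-array* is a set $T=\{\langle\varphi_q(x):q\in F\rangle:x\in B\}$, where the nonempty box $B=\prod_{j\in J^F}B_j$ and the functions $\varphi_q$ belong to $M$, and
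$$\varphi_q(x)=\varphi_q(x')\iff x\restriction J^F_q=x'\restriction J^F_q.$$
It has *width* $n$ if it has such a parametrization with all $|B_j|\ge n$, and *exact width* $n$ if it has one with all $|B_j|=n$. These are first-order properties of $T\in M$. Put $T(q)=\{t(q):t\in T\}$ and $T\restriction F'=\{t\restriction F':t\in T\}$. For $r\le\max F$, let $r^F$ be the least element of $F$ above $r$.

**Lemma 5.** *Let $F\subseteq G$ be frames, $1\le n<\omega$, and $N=n^{|G|}$.*

*(i) If $T$ is a $G$-array of width $n$, then $T\restriction F$ is an $F$-array of width $n$.*

*(ii) Every $G$-array of width $N$ has a finite subset $T'$ such that $T'\restriction F$ is an $F$-array of width $n$ and*
$$t(r)=t'(r)\iff t(r^F)=t'(r^F)$$
*for all $t,t'\in T'$ and all $r\le\max F$ in $G$.*

*(iii) Let $I$ be an ideal of $L$, $T$ an $F$-array of width $N$, and $S$ a $(G\cap I)$-array of exact width $n$ with $S\restriction(F\cap I)\subseteq T\restriction(F\cap I)$. Then there is a $G$-array $T'$ of exact width $n$ with $T'\restriction F\subseteq T$ and $T'\restriction(G\cap I)=S$.*

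*Proof.* (i) If $i\in J^G$ and $i\le\max F$, then $i^F\in J^F$, because $i$ is join-prime in $G$. Every $j\in J^F$ arises in this way: take $i\le j$ not below the lower cover of $j$ in $F$. For $q\in F$ we have $i\le q$ iff $i^F\le q$. So use the sides $\prod\{B_i:i^F=j\}$.

(ii) For $x\in n^{J^F}$ define a point $y$ of the given box. If $i\le\max F$, let $y(i)\in B_i$ code $x\restriction J^F_{i^F}$ injectively. Keep the other coordinates constant. Since $r^F=\bigvee\{i^F:i\in J^G_r\}$, the restrictions $y\restriction J^G_r$ and $x\restriction J^F_{r^F}$ determine each other. Let $T'$ consist of the tuples given by these $y$.

(iii) Note that $J^{G\cap I}=J^G\cap I$. Let $\varphi$ parametrize $T$, let $\psi$ parametrize $S$ on $n^{J^G\cap I}$, and let $s=\max(F\cap I)$. For $x\in n^{J^G}$ define a point $y$ of the box of $T$. On $J^F\cap I$ it is determined by the equations $\varphi_r(y)=\psi_r(x\restriction I)$ for $r\in F\cap I$. For $j\in J^F\setminus I$, let $y(j)$ code $x\restriction J^G_j$ injectively.

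Put $\chi_q(x)=\varphi_q(y)$ for $q\in F$, and $\chi_q(x)=\psi_q(x\restriction I)$ for $q\in G\cap I$. For the other $q\in G$, let $\chi_q(x)$ code $x\restriction J^G_q$. If $q\in F$, then $\chi_q(x)$ determines and is determined by the restriction of $x$ to
$$J^G_{q\wedge s}\cup\bigcup\{J^G_j:j\in J^F_q\setminus I\}=J^G_q.$$
Thus $\chi$ parametrizes the required array. ∎

Consider formulas with parameters in $M$ and variables $v_q$ $(q\in L)$. An array *satisfies* a formula if all its elements do. A formula is *large* if, for some frame $F$ containing its indices, it is satisfied by $F$-arrays of every finite width. By Lemma 5(i), and 5(iii) with $I=\{0\}$, the same then holds for every such frame.

A set of formulas is large if its finite conjunctions are. By the product Ramsey theorem, a large disjunction has a large disjunct. Hence a maximal large set of formulas with indices in an ideal $I$ is a complete type over $M$.

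A *task* on $I$ is a pair $(F,\Psi)$, where $F\subseteq I$ is a frame and $\Psi(Z)$ is a set of fewer than $\lambda$ formulas over $M$. Let $\Gamma$ be a large set with indices in $I$.

- $\Gamma$ *allows* $(F,\Psi)$ if, for every finite conjunction $\theta$ from $\Gamma$, every frame $G\subseteq I$ containing $F$ and the indices of $\theta$, every finite $\Psi_0\subseteq\Psi$ and every $n$, there is a $G$-array $T$ of width $n$ satisfying $\theta$ with $M\models\Psi_0(T\restriction F)$.
- A set $Z\in M$ of $F$-tuples is *in* $\Gamma$ if the formula $v_F\in Z$ belongs to $\Gamma$, where $v_F=\langle v_q:q\in F\rangle$.
- $\Gamma$ is *generic on $I$* if it is maximal large and, for every task $(F,\Psi)$ which it allows, some set of $F$-tuples realizing $\Psi$ is in $\Gamma$.

**Claim 6.** *Let $\Gamma$ be generic on $I$, let $F\subseteq I$ be a frame, and let $k$ be nonstandard. Any fewer than $\lambda$ formulas of $\Gamma$ with indices in $F$ are satisfied by an $F$-array in $\Gamma$ which has every finite width and has size less than $k$.*

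*Proof.* These demands form a task. It is allowed, by Lemma 5(i) applied to arrays of large exact finite width. ∎

**Lemma 7.** *If $\Gamma$ is generic on $I$ and $I'\supseteq I$ is an ideal of size at most $\lambda$, then $\Gamma$ extends to a generic type on $I'$.*

*Proof.* A *condition* is a set $p$ of fewer than $\lambda$ formulas with indices in $I'$ such that $\Gamma\cup p$ is large. Conditions are closed under increasing unions of length less than $\lambda$, and there are only $\lambda$ tasks on $I'$. It suffices to prove:

$(*)$ If $\Gamma\cup p$ allows $(F,\Psi)$ on $I'$, then $p\cup\{v_F\in Z\}$ is a condition for some $Z$ realizing $\Psi$.

Indeed, we then treat the tasks in turn and extend the result to a maximal large set. A task allowed at the end was allowed when it was treated.

Let $E$ be the sublattice generated by $F$ and the indices of $p$. Consider the quadruples $d=(\theta,G,\Psi_0,n)$ as in the definition of "allows", with $\theta$ from $p$ and $G\subseteq E$. They form a directed set of size less than $\lambda$. Call an array with the properties listed there a *$d$-array*.

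For each $d$, the type $\Gamma$ allows the task with frame $G\cap I$ and formula "$Z=T\restriction(G\cap I)$ for some $d$-array $T$". To see this, let $\eta\in\Gamma$ and a suitable frame $G'\subseteq I$ be given. Apply the hypothesis of $(*)$ to $\eta\wedge\theta$, to $\Psi_0$, and to the frame generated by $G\cup G'$. Then restrict the resulting array to $G$ and to $G'$.

By genericity there is a $d$-array $T_d$ with $T_d\restriction(G\cap I)$ in $\Gamma$. By Claim 6, for each frame $G$ with $F\subseteq G\subseteq E$ there is $S_G$ in $\Gamma$ such that $S_G\subseteq T_d\restriction(G\cap I)$ for all $d$ whose frame includes $G$.

Require that $Z$ be a set of $F$-tuples realizing $\Psi$, and that for each $(\theta,G,\Psi_0,n)$:

> there is a $G$-array $T$ of width $n$ satisfying $\theta$, with $T\restriction F\subseteq Z$ and $S_G\subseteq T\restriction(G\cap I)$.

Any finitely many of these demands hold for $Z=T_d\restriction F$ with $d$ large. By saturation some $Z$ satisfies them all.

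Now let $\eta\in\Gamma$, let $\theta$ and $G$ be as above, and let $H$ be a frame containing $G$ and the indices of $\eta$. For any $n$ there is an $(H\cap I)$-array $S$ of exact width $n$ satisfying $\eta$ and $v_{G\cap I}\in S_G$. Apply Lemma 5(iii) to $S$ and a sufficiently wide $T$ from the displayed demand. This gives an $H$-array of width $n$ satisfying $\eta\wedge\theta\wedge v_F\in Z$, and proves $(*)$. ∎

The complete type containing $v_0=\emptyset$ is generic on $\{0\}$. An increasing union of generic types is generic, since a task allowed by the union is allowed on each earlier ideal containing its frame. As $L$ is the union of a continuous chain of ideals of size at most $\lambda$, Lemma 7 yields a generic type $\Gamma$ on $L$. Put
$$\tau_q=\{A\in M:(v_q\in A)\in\Gamma\},\qquad U_q=U(\tau_q).$$
By Claim 6 each $\tau_q$ is good, so $U_q$ is a rapid P-point.

**Claim 8.** *Clause (a) holds.*

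*Proof.* If $r\le q$, then $t(q)$ determines $t(r)$ in any array. So Claim 6 gives $\pi_{qr}\in M$ with $(v_r=\pi_{qr}(v_q))\in\Gamma$, and $\pi_{qr}(\tau_q)=\tau_r$.

Suppose $r\not\le q$ and $U_r\le_T U_q$. By Lemmas 4 and 2(ii), some $h$ and $m$ witness $\tau_r\preceq\tau_q$. We get a contradiction by showing that $\Gamma$ allows the task $h[Z(q)^m]\cap Z(r)=\emptyset$, on a frame containing $q$ and $r$.

Take a very wide $G$-array and $j\in J^G_r\setminus J^G_q$. Cut all sides except $B_j$ down to size $n$. The set $T(q)$ now has at most $n^{|G|}$ elements, and it does not change when $B_j$ shrinks. Each element of $h[T(q)^m]\cap T(r)$ determines a point of $B_j$. Delete these at most $n^{m|G|}$ points. ∎

Fix the maps $\pi_{qr}$. Call an $F$-array *coherent* if it satisfies $v_r=\pi_{qr}(v_q)$ for all $r\le q$ in $F$.

**Claim 9.** *If $U_q\le_T V$ and $U_r\le_T V$, then $U_{q\vee r}\le_T V$.*

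*Proof.* Fix an array $T_0$ in $\Gamma$ on the frame generated by $q$ and $r$. For $A\in\tau_q$ and $A'\in\tau_r$ put
$$A*A'=\{t(q\vee r):t\in T_0,\ t(q)\in A,\ t(r)\in A'\}\in\tau_{q\vee r}.$$
Given $C\in\tau_{q\vee r}$, take an array $T\subseteq T_0$ in $\Gamma$ with $T(q\vee r)\subseteq C$. Suppose $t\in T_0$ agrees at $q$ with $t_1\in T$ and at $r$ with $t_2\in T$. Then $t_1$ and $t_2$ agree at $q\wedge r$. Gluing their parameters gives $t_3\in T$ which agrees with $t$ at $q$ and at $r$, hence at $q\vee r$. Thus $T(q)*T(r)\subseteq C$.

So $*$, applied column by column, combines the two given reductions into a monotone map from $V$ onto a base of $U_{q\vee r}$. ∎

Fix $q$. For $e\le q$ let $C_e$ be the set of minimal elements of $\{c\le q:c\not\le e\}$. Everything strictly below a member of $C_e$ is below $e$, so the members of $C_e$ are join-irreducible.

Let $E$ be a finite set of elements $e\le q$ for which $C_e$ is finite. A tuple $(y_1,\dots,y_m)$ is *$E$-regular* if for all $l<l'$ there is $e\in E$ with
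$$\pi_{qe}(y_l)=\pi_{qe}(y_{l'})\quad\text{and}\quad\pi_{qc}(y_l)\ne\pi_{qc}(y_{l'})\ \text{ for all }c\in C_e.$$
For $m=1$ this is vacuous, and we may take $E=\emptyset$.

**Claim 10.** *Let $h\in M$ be a function on $E$-regular $m$-tuples. There is $A\in\tau_q$ such that $A^m\cap\operatorname{dom}h$ is a union of finitely many pieces $Q\in M$, each of which has $r_1,\dots,r_m\le q$ such that, for $\bar y,\bar y'\in Q$,*
$$h(\bar y)=h(\bar y')\iff\pi_{qr_l}(y_l)=\pi_{qr_l}(y'_l)\ \text{ for all }l.\tag{2}$$

*Proof.* Let $F_0$ be a frame containing $q$, $E$ and all $C_e$ $(e\in E)$, and put $b=(|F_0|\,2^{|F_0|})^{m^2}$. A *form* is a $b\times m$ matrix of elements below $q$. An array $T$ *has* this form if $T(q)^m\cap\operatorname{dom}h$ is a union of $b$ sets in $M$, possibly empty, which satisfy (2) for the respective rows.

We first show that, for $G\supseteq F_0$, every sufficiently wide coherent $G$-array includes a $G$-array of width $n$ having a form with entries in $G$.

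Write $J=J^G$, and assume that $\varphi$ parametrizes the array on $N^J$ with $N$ large and finite. The *pattern* of $(u_1,\dots,u_m)\in(N^J)^m$ is the list of signs of $u_l(j)-u_{l'}(j)$ for $j\in J_q$. Its *value* is $h(\varphi_q(u_1),\dots,\varphi_q(u_m))$, with a default where this is undefined. For a fixed pattern, the value is a function of the sets $\{u_1(j),\dots,u_m(j)\}$, $j\in J_q$.

The Erdős–Rado theorem [ER50] says that a function on $[N]^k$, with $N$ large, has a set of any prescribed size on which two $k$-sets get equal values exactly when they agree at certain fixed positions. Apply it once for each pattern, placing the sets for different $j$ one after another. Cut the resulting set into consecutive blocks $B_j$ $(j\in J)$ of size $n^{|J|}$. For each pattern we obtain $K_1,\dots,K_m\subseteq J_q$ such that two tuples from $\prod B_j$ with that pattern have equal values iff $u_l\restriction K_l=u'_l\restriction K_l$ for all $l$.

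Fix a linear extension of the ordering of $J$. For $x\in n^J$ let $u(x)(j)$ be the $i$-th element of $B_j$, where $i$ is the lexicographic rank of $x\restriction J_j$. Then $\varphi\circ u$ parametrizes a subarray of width $n$. Moreover $u(x)\restriction K_l$ and $x\restriction J_{r_l}$ determine each other, where $r_l=\bigvee K_l$. So (2) holds on each pattern.

It remains to count the patterns of regular tuples. Suppose $x_l,x_{l'}$ give a pair whose regularity is witnessed by $e$. They agree on $J_e$ and differ at each $c\in C_e$. For $j\in J_q\setminus J_e$, the first element of $J_j\setminus J_e$ is some $c\in C_e$. The sign of $u(x_l)(j)-u(x_{l'})(j)$ is then that of $x_l(c)-x_{l'}(c)$. Hence the pattern is determined by the witnesses $e$ and the signs on the sets $C_e$, and at most $b$ patterns occur.

Next we make the form independent of $G$. Consider the directed set of triples $d=(\theta,G,n)$, where $\theta\in\Gamma$ has indices in the frame $G\supseteq F_0$. For each $d$ choose a coherent $G$-array $T_d$ of width $n$ which satisfies $\theta$ and has a form $\rho_d$ with entries in $G$. Fix an ultrafilter $W$ on the triples containing all upward cones.

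For a frame $F\supseteq F_0$, the entrywise rounding $(\rho_d)^F$ has a constant value $\rho(F)$ on a set in $W$. If $F\subseteq F'$, then $\rho(F')\le\rho(F)$ entrywise. Since $L$ is well-founded, there are $F_1$ and $\rho$ with $\rho(F)=\rho$ for all $F\supseteq F_1$.

Now $\Gamma$ allows the task "$Z$ is an $F_1$-array having the form $\rho$". Given $\theta$, $G\supseteq F_1$ and $n$, take a sufficiently large $d$ with $(\rho_d)^G=\rho$, and apply Lemma 5(ii) to $T_d$ and the subframe $G$. On the resulting set, agreement at $r$ is the same as agreement at $r^G$, so the form $\rho_d$ becomes $\rho$.

By genericity such a $Z$ is in $\Gamma$. Put $A=Z(q)$. ∎

Clause (b) follows. By Lemma 2(i), $V\cong U(g(\tau_q))$ for some $g\in M$. Apply Claim 10 to $g$ with $m=1$. One piece belongs to $\tau_q$, and on it $g$ has the same fibres as some $\pi_{qr}$. Hence $V\cong U_r$.

**Claim 11.** *Clause (c) holds.*

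*Proof.* All the sets $C_e$ are now finite. By Lemma 4 we may assume $V=U(\tau)$, where $h$ and $m$ witness $\tau\preceq\tau_q$. By genericity, $\Gamma$ does not allow the task $h[Z(q)^m]=\emptyset$. So there are $\theta\in\Gamma$, a frame $F\ni q$ and $n$ such that $h[T(q)^m]\ne\emptyset$ for every $F$-array $T$ of width $n$ satisfying $\theta$.

Let $E=\{r\in F:r\le q\}$. Apply Claim 10 to the restriction of $h$ to $E$-regular tuples, obtaining $A_0\in\tau_q$ and finitely many pieces. By shrinking $A_0$, discard each piece which misses $A^m$ for some $A\in\tau_q$. Let $e$ be the join of all the $r_l$ belonging to the remaining pieces. We show that $V\equiv_T U_e$.

For a remaining piece $Q$, the sets $h[Q\cap A^m]$ form a base of $\tau$. By (2), a function in $M$ sends $h(\bar y)$ to $\pi_{qr_l}(y_l)$ for $\bar y\in Q$. It therefore sends $\tau$ to $\tau_{r_l}$. By Claim 9, $U_e\le_T V$.

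For the converse, let $G$ be a frame containing $F$, all the $r_l$, and all $C_{e'}$ with $e'\in E$. Put $N=n^{|G|}$. We claim:

(3) If $T$ is a coherent $G$-array of width $N$ satisfying $\theta$, then $T(q)^m\cap\operatorname{dom}h$ contains an $E$-regular tuple.

Take $T'\subseteq T$ from Lemma 5(ii). Then $T'(q)^m$ meets $\operatorname{dom}h$. Given $t,t'\in T'$, let $e'$ be the largest element of $E$ at which they agree. For $c\in C_{e'}$ we have $c^F\in E$ and $c^F\not\le e'$. So $t,t'$ differ at $c^F$, and hence at $c$. Thus all tuples from $T'(q)$ are $E$-regular, which proves (3).

Let $G_e=\{r\in G:r\le e\}$ and fix a $G_e$-array $S_0$ in $\Gamma$. Let $\mathcal K\in M$ be the set of $G_e$-arrays $S\subseteq S_0$ of exact width $N$. For $A\in\tau_e$, the set $\mathcal K[A]=\{S\in\mathcal K:S(e)\subseteq A\}$ is nonempty because $\Gamma$ is large.

By (2), on each piece $Q$ we can write
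$$h(\bar y)=g_Q(\pi_{qr_1}(y_1),\dots,\pi_{qr_m}(y_m))$$
with $g_Q\in M$. Choose finitely many functions $z_1,\dots,z_k\in M$ on $\mathcal K$ so that $z_1(S),\dots,z_k(S)$ include all the values $g_Q(s_1(r_1),\dots,s_m(r_m))$, for all pieces $Q$ and all $s_1,\dots,s_m\in S$. We claim:

(4) For each $B\in\tau$ there is $A\in\tau_e$ such that every $S\in\mathcal K[A]$ has $z_i(S)\in B$ for some $i$.

Take $A_1\subseteq A_0$ in $\tau_q$ with $h[A_1^m]\subseteq B$. By Claim 6 there is a coherent $G$-array $T$ in $\Gamma$, of every finite width, which satisfies $\theta$ and has $T(q)\subseteq A_1$ and $T\restriction G_e\subseteq S_0$. Put $A=T(e)$.

A member of $S_0$ is determined by its value at $e$, so each $S\in\mathcal K[A]$ is a subset of $T\restriction G_e$. By Lemma 5(iii), $S=T'\restriction G_e$ for a $G$-array $T'\subseteq T$ of width $N$. By (3), some tuple from $T'(q)$ lies in a piece. Its value is in $B$ and is one of the $z_i(S)$. This proves (4).

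Call a subset of $\mathcal K$ *positive* if it meets every $\mathcal K[A]$. Start with $\mathcal K_0=\mathcal K$ and, as long as possible, choose $B_i\in\tau$ such that
$$\mathcal K_i=\{S\in\mathcal K_{i-1}:z_i(S)\notin B_i\}$$
is positive. By (4) applied to $\bigcap B_i$, this fails at some $i\le k$. For that $i$, every member of $\tau$ includes one of the nonempty sets $z_i[\mathcal K_{i-1}\cap\mathcal K[A]]$.

Each $S\in\mathcal K$ is determined by $S(e)$, which has a fixed finite size. So the map sending each enumeration of $S(e)$ to $z_i(S)$, for $S\in\mathcal K_{i-1}$, witnesses $\tau\preceq\tau_e$. Hence $V\le_T U_e$. ∎ Claim 11

∎ Theorem

### Remark 1

For trees the bound $\mathfrak c^+$ on the size can be raised to $2^{\mathfrak c}$. This extends Blass's tree to the greatest possible height, within the P-points and for both orderings.

**Proposition.** *Assume $\operatorname{cov}(\mathcal M)=\mathfrak c=2^{<\mathfrak c}$. Let $P$ be a tree of height at most $\mathfrak c^+$ and size at most $2^{\mathfrak c}$ in which any two nodes have a greatest lower bound. Then one family of rapid P-points represents $P$ as an initial segment under both $\le_{RK}$ and $\le_T$.*

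*Proof.* Enumerate $P$ in order type $|P|$, with the root first. Using Lemma 7, define compatible generic types on the chains $\{r:r\le q\}$, one $q$ at a time. Clauses (a)–(c) hold on each chain. We take one precaution. If the least new node $a$ at some step is an immediate successor, we make $U_a$ Tukey inequivalent to all the ultrafilters defined earlier.

To see that this is possible, consider the proof of $(*)$ with $I=\{r:r<a\}$, $I'=I\cup\{a\}$, $F=\{0,a\}$ and $\Psi=\emptyset$. Cutting the side $B_a$ of $T_d$ in half gives two arrays with the same restriction to $I$ and disjoint sets of values at $a$. The saturation argument, with two unknowns, therefore gives $Z,Z'$ with $Z(a)\cap Z'(a)=\emptyset$, either of which can be added to the condition. Splitting at each of the $\lambda$ steps yields $2^\lambda$ possibilities for $U_a$. By Fact 3, each of the fewer than $2^\lambda$ earlier P-points excludes at most $\lambda$ of them.

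Suppose $r,q$ are incomparable and $U_r\le_T U_q$. Let $a\le r$ be the immediate successor of $r\wedge q$. By (c), $U_a\equiv_T U_{a'}$ for some $a'\le q$. The height of a node is the order type of the Tukey classes of P-points strictly below its ultrafilter. So $a$ and $a'$ have the same height, and they are distinct immediate successors of $r\wedge q$. The later of the two was the least new node at its step, contrary to the precaution. ∎

### Remark 2

By Fact 3 the bound on the number of predecessors is necessary. Under our hypothesis, the ordinals which are initial segments of the P-points, in either ordering, are therefore exactly those up to and including $\mathfrak c^+$. If also $2^{\mathfrak c}=\mathfrak c^+$, then a well-founded distributive lattice is a Rudin–Keisler initial segment of the P-points if and only if it is $\mathfrak c^+$-like.

### Remark 3

Clause (c) classifies only the P-points Tukey below $U_q$, which is what the question of [KR24] concerns. The assumption on incomparable elements was used only to make the sets $C_e$ finite, and we do not know whether it can be dropped. We also leave open whether the Theorem holds for lattices of size $2^{\mathfrak c}$ when $2^{\mathfrak c}>\mathfrak c^+$.
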